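\documentclass{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\del}{\partial}
\newcommand{\grad}{\nabla}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Maximal spectral surfaces and the Plateau problem]{Maximal spectral surfaces converge to a solution of the Plateau problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We maximize eigenvalues of the Laplace-Beltrami operator over all oriented surfaces of bounded genus in $\R^3$ which span a given system of curves.
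No symmetry and no curvature bound is assumed.
If the genus bound admits an area minimizer, then the supremum of the $j$-th Neumann eigenvalue is asymptotic to $c_*j/A$, where $A$ is the least area and $c_*$ is a universal constant.
Surfaces which nearly attain the supremum converge, along subsequences, to area minimizers.
The same holds for Dirichlet eigenvalues under an area bound, without which the supremum is infinite.
\end{abstract}

\maketitle

\section{Introduction}

A shape which optimizes the $j$-th eigenvalue of the Laplacian can rarely be identified, but its limit as $j\to\infty$ sometimes solves a classical geometric problem.
Bucur and Freitas~\cite{BF} proved that planar domains of fixed perimeter which minimize Dirichlet eigenvalues tend to the solution of the isoperimetric problem.
Ariturk~\cite{A} found a similar link with the Plateau problem.
He maximized the $j$-th Dirichlet eigenvalue among surfaces of revolution spanning two coaxial circles, and proved that the maximizers tend to a catenoid whenever that catenoid is the only area minimizer.
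His argument separates variables, so both the boundary and the competing surfaces must be rotationally symmetric.

In this article, we establish the link between high eigenvalues and the Plateau problem for arbitrary smooth boundaries and competitors without symmetry.

Let $\Gamma$ be a union of finitely many disjoint smooth oriented Jordan curves in $\R^3$, and fix an integer $\gen\ge0$.
Let $\cS$ consist of the compact oriented surfaces $\Sigma$, with total genus at most $\gen$ and no closed component, equipped with a smooth immersion $F:\Sigma\to\R^3$ which maps $\del\Sigma$ onto $\Gamma$ by an orientation preserving diffeomorphism.
Denote the Dirichlet and Neumann eigenvalues of the induced metric by
\[
	0<\lambda_1(\Sigma)\le\lambda_2(\Sigma)\le\ldots
	\qquad\text{and}\qquad
	0=\mu_0(\Sigma)\le\mu_1(\Sigma)\le\ldots
\]
Fix a constant $M$, and define
\begin{align*}
	\Lambda_j^D&=\sup\big\{\lambda_j(\Sigma):\Sigma\in\cS,\ \Area(\Sigma)\le M\big\},\\
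	\Lambda_j^N&=\sup\big\{\mu_j(\Sigma):\Sigma\in\cS\big\}.
\end{align*}
In contrast with surfaces of revolution, the Dirichlet problem needs a constraint, because $\lambda_1$ is unbounded on $\cS$, see Lemma~\ref{unbounded}.
We call a sequence $\Sigma_j$ in $\cS$ \emph{asymptotically maximal} if $\mu_j(\Sigma_j)/\Lambda_j^N\to1$, or if $\Area(\Sigma_j)\le M$ and $\lambda_j(\Sigma_j)/\Lambda_j^D\to1$.

Each surface in $\cS$ defines an integral current with boundary $\Gamma$.
Surfaces converge as currents if the integrals over them of every smooth compactly supported $2$-form converge.
Let $A$ be the least mass of an integral current with boundary $\Gamma$.
It is attained~\cite{FF}, and we call a current which attains it an area minimizer.
By the regularity theorem of Hardt and Simon~\cite{HS}, an area minimizer is a finite sum of smooth compact embedded surfaces.
Hence $\cS$ contains an area minimizer once $\gen$ is large enough.

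Our first theorem recovers $A$ from the extremal eigenvalues.
Let $Q=(0,1)^2$, and define the universal constant
\begin{equation}
\label{cstar}
	c_*=\sup\bigg\{\frac{\mu_j(Q,h)}{j}: j\ge1,\ h\ge dx^2+dy^2\bigg\},
\end{equation}
where $h$ is a smooth Riemannian metric on the closed square.
We will see in Lemma~\ref{range} that $4\pi\le c_*\le8\pi$.

\begin{Theorem}
\label{value}
Assume that $\cS$ contains an area minimizer and that $M>2A$.
Then
\begin{equation}
\label{limit}
	\lim_{j\to\infty}\frac{\Lambda_j^D}{j}=\lim_{j\to\infty}\frac{\Lambda_j^N}{j}=\frac{c_*}{A}.
\end{equation}
\end{Theorem}

The second theorem, which is our main result, recovers the area minimizers themselves.

\begin{Theorem}
\label{plateau}
Under the same assumptions, let $\Sigma_j$ be asymptotically maximal.
Then every subsequence has a further subsequence which converges as currents to an area minimizer $T$.
Along this subsequence, for every $\epsilon>0$,
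\begin{equation}
\label{concentrate}
	\Area\big\{x\in\Sigma_j:\dist(F_j(x),\spt T)>\epsilon\big\}\to0.
\end{equation}
If the area minimizer is unique, then these conclusions hold for the whole sequence.
\end{Theorem}

In particular, the convergence holds in the Hausdorff metric after parts of vanishing area are deleted.
When a catenoid is the unique area minimizer for two circles, it is therefore the limit of asymptotically maximal surfaces of any bounded genus, symmetric or not.
If $\cS$ contains an embedded area minimizer, then both theorems remain true, with the same proofs, when only embedded surfaces compete.

A least area disc need not minimize area among surfaces of higher genus.
If only discs compete, then the eigenvalues select a solution of the Plateau problem in the classical sense of Douglas and Rad\'o.

\begin{Theorem}
\label{disc}
Let $\Gamma$ be a real analytic Jordan curve, let $A_0$ be the least area of a disc spanning $\Gamma$, and take $\gen=0$ and $M>2A_0$.
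Then \eqref{limit} holds with $A_0$ in place of $A$.
Parametrize an asymptotically maximal sequence conformally by the unit disc, with a fixed three point normalization.
Then every subsequence has a further subsequence which converges weakly in $H^1$ to a disc of area $A_0$ spanning $\Gamma$.
\end{Theorem}

We have not determined $c_*$, and we do not prove that the suprema $\Lambda_j^D$ and $\Lambda_j^N$ are attained.
We conjecture that $c_*=4\pi$.
This is an inequality of P\'olya type for metrics which dominate a flat one.
By Weyl's law, it holds exactly when an area minimizer is itself asymptotically maximal.
The theorems above do not depend on this conjecture, and under a bound on total curvature we do obtain the Weyl constant.

\begin{Theorem}
\label{curvature}
Let $\Sigma_j$ be a sequence in $\cS$ with bounded area and bounded total absolute Gauss curvature.
Then
\[
	\limsup_{j\to\infty}\frac{\lambda_j(\Sigma_j)}{j}\le\frac{4\pi}{A}.
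\]
If $\lambda_j(\Sigma_j)/j\to4\pi/A$, then every subsequential limit current is an area minimizer.
\end{Theorem}

The main difficulty is that the surfaces $\Sigma_j$ may wrinkle at the wavelength $j^{-1/2}$, form bubbles, or degenerate conformally, so Weyl's law cannot be applied along the sequence.
We replace it by a semicontinuity inequality.
If $\Sigma_j$ has bounded area and converges to a current $T$, if $t_j\to\infty$, and if $O\subset\R^3$ is open, then
\begin{equation}
\label{lsc}
	\|T\|(O)\le c_*\liminf_{j\to\infty}\frac{N(F_j^{-1}(O),t_j)}{t_j}.
\end{equation}
Here $\|T\|$ is the area measure of $T$, and $N(U,t)$ counts the Dirichlet eigenvalues of $U$ below $t$.
To prove \eqref{lsc}, we capture almost all of $T$ in boundedly many conformal charts.
On a small square in a chart, we truncate the immersion and project it to a plane.
We then remove the folds of the resulting map with almost no increase in its pointwise Lipschitz constant.
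This produces a metric which is admissible in \eqref{cstar}.
Conversely, the Nash-Kuiper construction lets us imprint any metric from \eqref{cstar} on an area minimizer.
Thus the upper and lower bounds involve the same constant.

Besides~\cite{A} and~\cite{BF}, limits of optimal shapes were found for rectangles by Antunes and Freitas~\cite{AF}, and for Riesz means on convex domains by Frank and Larson, see~\cite{FL}.
Colbois and El Soufi~\cite{CE} expressed the growth of optimal eigenvalues under a volume constraint through a constant whose value is equivalent to P\'olya's conjecture, and $c_*$ plays a similar role here.
Tang and Wang~\cite{TW} recently proved the Dirichlet case of that conjecture for simply connected planar domains.
Eigenvalue optimization also leads to minimal surfaces in spheres and balls, see Fraser and Schoen~\cite{FS} and Karpukhin and Stern~\cite{KS}.
Those surfaces are immersed by eigenfunctions, and their boundary is not prescribed.

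The second section collects estimates for eigenvalues on surfaces.
In the third section we construct surfaces with large eigenvalues.
In the fourth section we prove a version of \eqref{lsc} in a single chart, and in the fifth section we prove \eqref{lsc} and the four theorems.

\section{Eigenvalues on Immersed Surfaces}

In this section we fix notation and state several known results.
In Lemma~\ref{range} we bound $c_*$, and in Lemma~\ref{korevaar} we show that any region of positive area supports many test functions.

Let $U$ be an open subset of a surface and let $V\ge0$ be a function on $U$.
Planar sets carry the Euclidean metric unless another is named, and the boundary of the surface is always removed from $U$.
Let $N(U,V)$ be the largest dimension of a subspace of $H_0^1(U)$ on which
\[
	\int_U|\grad u|^2-Vu^2
\]
is negative definite.
Equivalently, it is the least codimension of a subspace on which this form is non-negative.
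Define $N^*(U,V)$ in the same way with $H^1(U)$.
For a constant $V=t$, these are the numbers of Dirichlet and Neumann eigenvalues below $t$.
The count $N$ is monotone in $U$ and $V$, and it is additive over disjoint open sets.
If a conformal chart identifies part of a surface with a planar set $U$ with metric $\rho|dz|^2$, then this part has $N(U,t\rho)$ Dirichlet eigenvalues below $t$.

For a map $F$ on a planar set, $|DF|$ denotes the operator norm and $JF$ denotes the area element.
Thus $JF\le|DF|^2$, and both equal $\rho$ for an immersion in conformal coordinates.
We write $\|\cdot\|$ for the $L^2$ norm.

Solomyak~\cite{S} proved that $N^*(Q,W)\le C(1+\|W\|_{L\log L})$ for $W\ge0$, with an absolute constant $C$.
By the definition of the Orlicz norm, for $s>0$ and $0<\tau\le1$ this gives
\begin{equation}
\label{solomyak}
	\int_QW\log(e+W)\le\tau^2
	\quad\Longrightarrow\quad
	N^*(Q,sW)\le C(1+s\tau).
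\end{equation}

\begin{Lemma}
\label{range}
Every smooth metric $h$ on the closed square satisfies
\[
	\mu_j(Q,h)\Area(Q,h)\le8\pi j.
\]
Moreover $4\pi\le c_*\le8\pi$.
\end{Lemma}

\begin{proof}
Karpukhin, Nadirashvili, Penskoi, and Polterovich~\cite{KNPP} proved the corresponding inequality for every smooth metric on the sphere.
Extend $h$ to a sphere containing $Q$, and let $\rho_i$ be smooth positive functions which converge boundedly almost everywhere to the indicator $1_Q$.
Let $j\ge1$, and consider the functions on the sphere whose restrictions to $Q$ are orthogonal to the first $j$ Neumann eigenfunctions.
They have mean zero on $Q$, so by the Sobolev inequality they satisfy
\[
	\int\rho_iu^2\le\big(\mu_j(Q,h)^{-1}+o(1)\big)\int|\grad u|^2
\]
uniformly as $i\to\infty$.
Hence the $j$-th non-zero eigenvalue of $\rho_ih$ is at least $\mu_j(Q,h)-o(1)$, which proves the first claim.
The metrics in \eqref{cstar} have area at least one, so $c_*\le8\pi$.
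Weyl's law on the flat square gives $c_*\ge4\pi$.
\end{proof}

Let $\Sigma$ be in $\cS$, and let $X$ be the closed Riemann surface obtained by doubling $\Sigma$ across its boundary.
By a theorem of Ahlfors~\cite{Ah}, applied to each component, there is a branched covering
\begin{equation}
\label{ahlfors}
	\pi:X\to\C\cup\{\infty\}
\end{equation}
which is holomorphic and for which the preimage of the open unit disc is the interior of $\Sigma$.
Its degree is at most $2\gen$ plus the number of components of $\Gamma$.
By the Riemann-Hurwitz formula, its number of branch points is also bounded on $\cS$.

The next lemma is a localized form of Korevaar's inequality~\cite{K}.

\begin{Lemma}
\label{korevaar}
Let $\Sigma$ be in $\cS$.
Let $\chi:\Sigma\to[0,1]$ be $L$-Lipschitz and equal to one on a set of area $a>0$.
For every $n\ge1$, there is an $n$-dimensional space of Lipschitz functions, vanishing wherever $\chi$ does, on which the Rayleigh quotient is at most
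\[
	\frac{C}{a}\big(n+L^2\Area(\Sigma)\big).
\]
Here $C$ depends only on $\gen$ and $\Gamma$.
In particular $\mu_j(\Sigma)\Area(\Sigma)\le C(j+1)$.
\end{Lemma}

\begin{proof}
Push the area measure of $\{\chi=1\}$ forward by $\pi$.
This gives a non-atomic measure on the plane with mass at least $a$.
By a theorem of Grigor'yan, Netrusov, and Yau~\cite{GNY}, there are $2n$ annuli $\{r_i\le|z-z_i|<R_i\}$, each with measure at least $ca/n$, such that the enlarged annuli $\{r_i/2\le|z-z_i|<2R_i\}$ are disjoint.
Here $c>0$ is absolute and $r_i$ may be zero.
Keep $n$ annuli whose enlargements have preimages in $\Sigma$ of area at most $\Area(\Sigma)/n$.
Let $0\le\psi_i\le1$ equal one on the $i$-th annulus, vanish outside its enlargement, and have Dirichlet integral bounded by an absolute constant.
Then $u_i=\chi\cdot(\psi_i\circ\pi)$ satisfies
\[
	\int_\Sigma u_i^2\ge\frac{ca}{n},
	\qquad
	\int_\Sigma|\grad u_i|^2\le C+\frac{2L^2\Area(\Sigma)}{n}.
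\]
These functions are non-zero on disjoint sets, so they span the required space.
For the last claim, take $\chi=1$ and $n=j+1$.
\end{proof}

\section{Surfaces with Large Eigenvalues}

In this section we prove the lower bounds in \eqref{limit}.
Lemma~\ref{nash} shows that any enlargement of the induced metric can be approximated within $\cS$.
We use it in Lemma~\ref{unbounded} to explain the area bound in the Dirichlet problem, and in Lemma~\ref{wrinkle} to construct competitors.

\begin{Lemma}
\label{nash}
Let $\Sigma$ be in $\cS$, with immersion $F$ and induced metric $g$.
Let $h$ be a bounded measurable metric on $\Sigma$ with $h\ge g$.
Then there is a sequence of smooth immersions of $\Sigma$, each equal to $F$ near $\del\Sigma$, whose areas, Dirichlet eigenvalues, and Neumann eigenvalues converge to those of $h$.
They may be taken to be embeddings if $F$ is an embedding.
\end{Lemma}

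\begin{proof}
Areas and eigenvalues are continuous under almost everywhere convergence of uniformly equivalent metrics.
We may therefore assume that $h-g=\chi^2k$, where $k$ is smooth and positive definite and $\chi$ is smooth with compact support in the interior.
Then $h-g$ is a finite sum of terms $a^2d\ell^2$, where $a$ is smooth and compactly supported in an interior chart and $\ell$ is linear in that chart.
The basic step of the Nash-Kuiper construction~\cite{N,Ku} replaces a smooth immersion by another one, unchanged off the support of $a$, whose metric is larger by $a^2d\ell^2$ up to an arbitrarily small uniform error.
This step preserves embeddedness.
We apply it once for each term.
\end{proof}

\begin{Lemma}
\label{unbounded}
If $\cS$ is non-empty, then $\lambda_1$ is unbounded on $\cS$.
\end{Lemma}

\begin{proof}
Fix $\Sigma$ in $\cS$ with metric $g$.
Since $\Sigma$ has no closed component, it carries a smooth function $f$ without critical points.
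We may assume that $f\ge0$ and $|df|\ge1$.
Let $\theta=*df$, and for $\kappa>0$ define
\[
	h=df^2+e^{2\kappa f}\theta^2\ge g.
\]
Define a vector field $Y$ by $df(Y)=1$ and $\theta(Y)=0$.
With respect to $h$, it has unit length and $\Div Y\ge\kappa-C$, where $C$ does not depend on $\kappa$.
Integrating $u^2\Div Y$ by parts gives $\lambda_1(\Sigma,h)\ge(\kappa-C)^2/4$ for $\kappa>C$.
Now apply Lemma~\ref{nash}.
\end{proof}

\begin{Lemma}
\label{wrinkle}
Let $\Sigma$ be a surface in $\cS$ of area $a$, and assume that $M>2a$.
Then
\[
	\liminf_{j\to\infty}\frac{\Lambda_j^D}{j}\ge\frac{c_*}{a}
	\qquad\text{and}\qquad
	\liminf_{j\to\infty}\frac{\Lambda_j^N}{j}\ge\frac{c_*}{a}.
\]
\end{Lemma}

\begin{proof}
Let $\epsilon>0$ be small.
Choose a metric $h$ as in \eqref{cstar} and an index $m\ge1$ such that $\mu=\mu_m(Q,h)$ is at least $(1-\epsilon)c_*m$.
By Lemma~\ref{range}, we have $\Area(Q,h)\le2/(1-\epsilon)$.

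Let $g$ be the metric of $\Sigma$.
By Vitali's theorem, there are finitely many disjoint closed coordinate squares in the interior of $\Sigma$ whose Euclidean metrics lie between $g$ and $(1+\epsilon)g$, and whose complement $Z$ has area less than $\epsilon$.
Their side lengths $l_i$ satisfy $\sum l_i^2\le(1+\epsilon)a$.
For $t>0$, divide the $i$-th square into $n_i^2$ equal squares, where $n_i=\lceil l_i\sqrt{t/\mu}\,\rceil$.
Let $h_t$ be the metric which is a rescaled copy of $h$ on each small square and equals $g$ on $Z$.
Then $h_t\ge g$, and
\[
	\Area(\Sigma,h_t)\le\frac{2(1+\epsilon)a}{1-\epsilon}+\epsilon<M.
\]

Each small square has at most $m$ Neumann eigenvalues below $t$.
By Neumann bracketing and Weyl's law on the fixed Lipschitz domain $Z$, for large $t$ the number of Neumann eigenvalues of $h_t$ below $t$ is at most
\[
	m\sum_in_i^2+N^*(Z,t)\le\bigg(\frac{(1+\epsilon)a}{(1-\epsilon)c_*}+\epsilon\bigg)t.
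\]
Given a large $j$, choose $t$ so that the right side equals $j-1$.
Then $\mu_{j-1}(\Sigma,h_t)\ge t$, so both $\lambda_j(\Sigma,h_t)$ and $\mu_j(\Sigma,h_t)$ are at least $t$.
Apply Lemma~\ref{nash}, let $j\to\infty$, and then let $\epsilon\to0$.
\end{proof}

\section{Counting Eigenvalues in a Conformal Chart}

In this section we bound the area of a weak limit of maps by an eigenvalue count.
In Lemma~\ref{unfold}, we replace a periodic planar map by a diffeomorphism which stretches hardly more.
In Lemma~\ref{cell}, we use this diffeomorphism to bring in the constant $c_*$.
Lemma~\ref{affine} treats maps which are close to an affine map in $L^2$, and Lemma~\ref{weak} treats general weak limits.
Periodicity refers to the lattice $\Z^2$ unless another lattice is named.

The idea in the first lemma is to minimize a functional which penalizes stretching and depends only on the pulled back metric.
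Both components of the minimizer then solve the same linear elliptic equation.
The injectivity of such maps is a periodic version of the Rad\'o-Kneser-Choquet theorem, see Alessandrini and Nesi~\cite{AN}.

\begin{Lemma}
\label{unfold}
Let $B$ be an invertible $2\times2$ matrix, and let $G:\R^2\to\R^2$ be a Lipschitz map such that $G(x)-Bx$ is periodic.
Then there are smooth diffeomorphisms $H$ of $\R^2$, with $H(x)-Bx$ periodic, for which
\[
	\int_Q\big(|DH|^2-|DG|^2\big)_+^2
\]
is arbitrarily small.
\end{Lemma}

\begin{proof}
By mollification, we may assume that $G$ is smooth.
Let $\epsilon>0$, and choose a smooth periodic function $\rho$ with $|DG|^2\le\rho\le|DG|^2+\epsilon$.
Choose a smooth function $f:\R\to\R$ which vanishes on $(-\infty,0]$ and satisfies $0\le f''\le2$ and $f(s)\ge(s-\epsilon)_+^2$.
For $K>0$ and a $2\times2$ matrix $P$, define
\[
	\Phi(x,P)=\big(1+\tr P^TP\big)^2+K\tr f\big(P^TP-\rho(x)I\big).
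\]
The second term is convex in $P$, because $P^TP$ is matrix convex in $P$ and $\tr f$ is convex and increasing on symmetric matrices.
The function $\Phi$ is smooth and has quartic growth.
Its Hessian in $P$ lies between two positive multiples of $1+|P|^2$, and $|\Phi_{xP}|\le C(1+|P|)$.

Let $H$ minimize $\int_Q\Phi(x,DH)$ among maps of class $W^{1,4}_{\mathrm{loc}}$ such that $H(x)-Bx$ is periodic.
In two independent variables, Morrey's regularity theorem~\cite[Section 1.10]{M} states that vector valued minimizers are smooth under these growth and convexity conditions.
Comparison with $G$ gives
\[
	K\int_Q\big(|DH|^2-|DG|^2-2\epsilon\big)_+^2\le\int_Q\big(1+\tr DG^TDG\big)^2.
\]
This yields the required estimate when $\epsilon$ is small and $K$ is large.

It remains to show that $H$ is a diffeomorphism.
We have $\Phi_P(x,DH)=DH\,\sigma$, where
\[
	\sigma=4\big(1+\tr DH^TDH\big)I+2Kf'\big(DH^TDH-\rho I\big)
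\]
is smooth, periodic, symmetric, and positive definite.
For every non-zero $\xi$ in $\R^2$, the function $u=\xi\cdot H$ is therefore a non-constant solution of $\Div(\sigma\grad u)=0$.
By the Hartman-Wintner theorem~\cite{HW}, the zeros of $\grad u$ are isolated and have negative index.
Since $\grad u$ descends to the torus, the Poincar\'e-Hopf theorem shows that it has no zeros.
Hence $DH$ is invertible everywhere.
The map $H$ is also proper, so it is a covering of the plane, and thus a diffeomorphism.
\end{proof}

\begin{Lemma}
\label{cell}
Let $B$ and $G$ be as in Lemma~\ref{unfold}.
For every $s>0$,
\[
	c_*N^*\big(Q,s|DG|^2\big)\ge s|\det B|.
\]
\end{Lemma}

\begin{proof}
Multiplying $G$ by $\sqrt s$, we may assume that $s=1$.
Let $V=|DG|^2$ and $n=N^*(Q,V)$.
On a subspace of $H^1(Q)$ of codimension $n$, we have $\int Vu^2\le\|\grad u\|^2$.
Since $V$ is not identically zero, the $L^4$ norm is bounded by a multiple of $\|\grad u\|$ on this subspace.
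Fix $0<\theta<1$.
By Lemma~\ref{unfold}, there are a diffeomorphism $H$ and a smooth periodic function $\rho\ge|DH|^2$ with $\|(\rho-V)_+\|$ so small that, on the same subspace,
\begin{equation}
\label{onecell}
	\int_Q\rho u^2\le\theta^{-1}\int_Q|\grad u|^2.
\end{equation}

Let $h$ be the push forward by $H$ of the conformal metric with factor $\rho$.
Then $h$ is smooth, is periodic under $B\Z^2$, and dominates the Euclidean metric.
Let $L$ be a large integer.
The cells $H(Q+m)$, with $m$ in $\Z^2$, have Euclidean area $|\det B|$.
Thus at most $L^2/|\det B|$ of them lie in $(0,L)^2$.
Up to a null set, the rest of $(0,L)^2$ is covered by $O(L)$ unit lattice squares along the boundary.

Take integrals with respect to $h$.
On each cell, $n$ linear conditions give $\int u^2\le\theta^{-1}\int|\grad u|^2$, by \eqref{onecell}.
On each of the boundary squares, a bounded number of linear conditions gives $\int u^2\le(\theta^{-2}-\theta^{-1})\int|\grad u|^2$, because $h$ is uniformly equivalent to the Euclidean metric.
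Adding these inequalities shows that
\[
	\mu_j\big((0,L)^2,h\big)\ge\theta^2
	\qquad\text{for some}\qquad
	j\le\frac{nL^2}{|\det B|}+O(L).
\]
Rescaling to the unit square and using \eqref{cstar}, we obtain $\theta^2L^2\le c_*j$.
Let $L\to\infty$ and then $\theta\to1$.
\end{proof}

The next proof uses the Lipschitz truncation of Acerbi and Fusco~\cite{AcF}.
We choose the truncation level so that the error is small in $L\log L$, where \eqref{solomyak} applies.

\begin{Lemma}
\label{affine}
For $E\ge1$ and $\eta>0$, there are positive constants $\delta$ and $t_0$ with the following property.
Let $F:Q\to\R^3$ be Lipschitz and $\ell:\R^2\to\R^3$ be affine, with
\[
	\int_Q|DF|^2\le E,\qquad|D\ell|^2\le E,\qquad\int_Q|F-\ell|^2\le\delta.
\]
Let $U=\{x\in Q:|F(x)-\ell(x)|<2\}$.
Then for all $t\ge t_0$,
\[
	c_*N\big(U,t|DF|^2\big)\ge t(J\ell-\eta).
\]
\end{Lemma}

\begin{proof}
We may assume that $J\ell>0$.
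Let $\kappa$ and $\gamma$ be small positive numbers, to be chosen at the end.
Let $v=F-\ell$, and let $\cM$ be the Hardy-Littlewood maximal function of $1_Q|Dv|$.
Then
\[
	|v(x)-v(y)|\le C|x-y|\big(\cM(x)+\cM(y)\big)
\]
for $x$ and $y$ in $Q$.
The maximal theorem gives $\sum_{k\ge1}4^k|\{\cM>2^k\}|\le CE$.
Since the harmonic series diverges, there is $k_0=k_0(E,\gamma)$ such that
\[
	k4^k|\{\cM>2^k\}|\le\gamma
\]
for some $k$ with $1\le k\le k_0$.
Choose $0<w<1/4$ and then $\delta$ so small that $k_04^{k_0}(4w+\delta/w^2)\le\gamma$.
The set
\[
	S=\big\{x\in Q:\cM(x)\le2^k,\ |v(x)|\le w\le\dist(x,\del Q)\big\}
\]
then satisfies $k4^k|Q\setminus S|\le2\gamma$.

The function equal to $v$ on $S$ and to zero on $\del Q$ is $C2^k$-Lipschitz.
Extend it to a $C2^k$-Lipschitz map $\tilde v$ on the closed square, and then extend periodically.
Let $G$ be the orthogonal projection of $\ell+\tilde v$ to the image plane of $\ell$, which we identify with $\R^2$.
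Lemma~\ref{cell} applies to $G$, with $|\det B|=J\ell$.
The function $V=|DG|^2$ is at most $b=CE4^{k_0}$.
Since $D\tilde v=Dv$ almost everywhere on $S$,
\begin{equation}
\label{split}
	V\le1_S|DF|^2+W,\qquad W=CE4^k1_{Q\setminus S}.
\end{equation}
Moreover $\int_QW\log(e+W)\le\tau^2$, where $\tau^2=C(E)\gamma$.

Choose a Lipschitz function $0\le\chi\le1$ which equals one on $S$, has compact support in $U$, and satisfies $\|\grad\chi\|\le C(E,w)$.
For instance, multiply $\min\{1,(3-2|v|)_+\}$ by a fixed cutoff function in $Q$.
For $u$ in $H^1(Q)$, let $\bar u$ be its projection to the span of the Neumann eigenfunctions $\cos(\pi mx)\cos(\pi ny)$ with eigenvalue at most $bt/\kappa^2$.
Then $\|\grad\bar u\|\le\|\grad u\|$, and
\begin{equation}
\label{high}
	\big\|\sqrt{tV}(u-\bar u)\big\|\le\kappa\|\grad u\|.
\end{equation}

We now impose three sets of linear conditions on $u$.
The normalized eigenfunctions are bounded by two.
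Hence, on functions of mean zero, the trace of the form $\|\bar u\grad\chi\|^2$ relative to $\|\grad u\|^2$ is at most $4\|\grad\chi\|^2$ times the sum of the reciprocals of the non-zero eigenvalues up to $bt/\kappa^2$.
This is $O(\log t)$.
So $O(\log t)$ conditions, with a constant depending only on $E$, $\kappa$, and $\gamma$, ensure that
\[
	\|\bar u\grad\chi\|\le\kappa\|\grad u\|.
\]
Since $\chi\bar u$ is in $H_0^1(U)$, a further $N(U,t|DF|^2)$ conditions ensure that
\[
	\big\|\sqrt t\,|DF|\chi\bar u\big\|\le\|\grad(\chi\bar u)\|\le(1+\kappa)\|\grad u\|.
\]
By \eqref{solomyak}, a further $C(1+t\tau/\kappa^2)$ conditions ensure that
\[
	\big\|\sqrt{tW}\bar u\big\|\le\kappa\|\grad u\|.
\]

Together with \eqref{split} and \eqref{high}, these inequalities give $\|\sqrt{tV}u\|\le(1+3\kappa)\|\grad u\|$.
Therefore Lemma~\ref{cell}, with $s=t/(1+3\kappa)^2$, yields
\[
	\frac{tJ\ell}{(1+3\kappa)^2}\le c_*N\big(U,t|DF|^2\big)+\frac{Ct\tau}{\kappa^2}+O(\log t).
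\]
Recall that $J\ell\le E$.
To finish, choose $\kappa$ small, then $\gamma$ small, and then $t_0$ large.
\end{proof}

\begin{Lemma}
\label{weak}
Let $U\subset\R^2$ be bounded and open, and let $O\subset\R^3$ be open.
Let $F_j:U\to\R^3$ be locally Lipschitz maps which converge weakly in $H^1$ to $F$, and let $t_j\to\infty$.
Then
\[
	\int_{F^{-1}(O)}JF\le c_*\liminf_{j\to\infty}\frac{N\big(F_j^{-1}(O),t_j|DF_j|^2\big)}{t_j}.
\]
\end{Lemma}

\begin{proof}
Fix $E$ and $\eta$, and take $\delta$ from Lemma~\ref{affine}.
Consider the dyadic squares $P$ of side $r$ with closure in $U$.
Let $\ell_P$ be the affine map with the same mean and mean gradient on $P$ as $F$.
Let $J_r$ equal $J\ell_P$ on those squares for which $O$ contains the $2r$-neighborhood of $\ell_P(P)$, and let it vanish elsewhere.
The dyadic averages of $DF$ converge in $L^2$, so the functions $J_r$ are uniformly integrable.
By the Lebesgue differentiation theorem and Fatou's lemma,
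\[
	\liminf_{r\to0}\int_UJ_r\ge\int_{F^{-1}(O)}JF.
\]

Let $Z_{j,r}$ be the union of the squares which violate one of the inequalities
\[
	\int_P|DF_j|^2\le Er^2,\qquad|D\ell_P|^2\le E,\qquad\int_P|F_j-\ell_P|^2\le\delta r^4.
\]
By Rellich's theorem and the Poincar\'e inequality,
\[
	\limsup_{j\to\infty}|Z_{j,r}|\le\frac CE+\frac C\delta\sum_P\int_P|DF-D\ell_P|^2,
\]
and the last sum tends to zero with $r$.
On each of the other squares where $J_r>0$, rescale both the domain and the target by $1/r$, and apply Lemma~\ref{affine} with $t=t_jr^2$.
The resulting open sets are disjoint subsets of $F_j^{-1}(O)$.
Thus for large $j$,
\[
	\frac{c_*}{t_j}N\big(F_j^{-1}(O),t_j|DF_j|^2\big)\ge\int_{U\setminus Z_{j,r}}J_r-\eta|U|.
\]
Let $j\to\infty$, then $r\to0$, and finally $\eta\to0$ and $E\to\infty$.
\end{proof}

\section{Convergence to an Area Minimizer}

In this section we prove the theorems.
In Lemma~\ref{charts}, we show that a limit current is almost accounted for by weak limits in finitely many conformal charts.
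In Lemma~\ref{semicontinuity}, we deduce \eqref{lsc}.

The first lemma is a bubble decomposition, in the spirit of Brezis and Coron~\cite{BC}, for maps which satisfy no equation.
We use the following estimate to discard the necks and small bubbles.
If $\alpha$, $\beta$, and $\gamma$ are Lipschitz functions on a closed Riemann surface $X$, then
\begin{equation}
\label{iso}
	\bigg|\int_X\alpha\,d\beta\wedge d\gamma\bigg|
	\le C\bigg(\int_X|\grad\alpha|^2+|\grad\beta|^2+|\grad\gamma|^2\bigg)^{3/2},
\end{equation}
with an absolute constant $C$.
Indeed the integral on the left is the algebraic volume enclosed by the map $(\alpha,\beta,\gamma)$, so \eqref{iso} follows from the isoperimetric inequality for integral cycles~\cite{FF}.
By mollification, it also holds for bounded, compactly supported $H^1$ functions on the plane.

\begin{Lemma}
\label{charts}
Let $\Sigma_j$ be surfaces in $\cS$ with bounded area which converge as currents to $T$.
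Let $O\subset\R^3$ be bounded and open, and let $\eta>0$.
Let $G_j$ be the composition of $F_j$ with the nearest point projection onto a closed ball whose interior contains $O$ and $\Gamma$.
Then, along a subsequence, there are finitely many convex open sets $U^i\subset Q$ and conformal embeddings $\iota_j^i$ of $U^i$ into the interior of $\Sigma_j$, with disjoint images, such that $G_j\circ\iota_j^i$ converges weakly in $H^1$ to a map $G^i$, and
\[
	\|T\|(O)\le\sum_i\int_{(G^i)^{-1}(O)}JG^i+\eta.
\]
\end{Lemma}

\begin{proof}
The current $T$ is rectifiable by the closure theorem~\cite{FF}, so $\|T\|(\Gamma)=0$.
Choose a smooth $2$-form $\omega$ with compact support in $O\setminus\Gamma$ such that $|\omega|\le1$ and $T(\omega)\ge\|T\|(O)-\eta/3$.
Let $\pi_j$ be the map \eqref{ahlfors} on the double $X_j$.
We may assume that its degree does not depend on $j$.
Extend $G_j$ and the metric to $X_j$ by reflection, and let $\omega_j=1_{\Sigma_j}G_j^*\omega$.
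Then $\int_{X_j}\omega_j\to T(\omega)$.

The form $\omega_j$ is a sum of three terms
\begin{equation}
\label{terms}
	\alpha_j\,d\beta_j\wedge d\gamma_j.
\end{equation}
Here $\beta_j$ and $\gamma_j$ are components of $G_j$, and $\alpha_j$ is $1_{\Sigma_j}$ times a coefficient of $\omega$ composed with $G_j$.
These functions are uniformly bounded and uniformly Lipschitz on $X_j$, because $\omega$ vanishes near $\Gamma$.
Let $m_j$ be the push forward of the area measure of $X_j$ by $\pi_j$.
We identify functions on $\C$ with their pullbacks to $X_j$.
Fix $0<\delta<1$.
The constants $C$ below are independent of $j$ and $\delta$.

\emph{Step 1: selecting the scales.}
The measure $m_j$ is absolutely continuous and has bounded mass.
Divide the plane into boundedly many vertical strips of measure at most $\delta$, and likewise into horizontal strips.
Let $P_j$ consist of the vertices of the resulting grid, the finite branch values of $\pi_j$, and the points $0$ and $1$.
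Then $P_j$ has at most $K$ points, where $K$ does not depend on $j$.
An open rectangle parallel to the axes, bounded or not, which misses $P_j$ lies in a single strip.
Hence it has measure at most $\delta$.

Let $d_j(z)$ be the distance from $z$ to $P_j$ in the maximum norm $|\cdot|_\infty$.
On $\C\setminus P_j$, define
\[
	s_j(z)=\min\bigg\{\bigg|\log\frac{d_j(z)}{|p-q|_\infty}\bigg|:p,q\in P_j,\ p\ne q\bigg\}.
\]
Then $|\grad s_j|\le1/d_j$.
Splitting the plane according to the nearest point of $P_j$ and the minimizing pair $p,q$, we obtain for $R\ge3$,
\begin{equation}
\label{scales}
	\int_{\{s_j\le3R\}}d_j^{-2}\le CK^3R.
\end{equation}
Define
\[
	\phi_j=\min\big\{1,(3-s_j/R)_+\big\},\qquad\psi_j=\min\big\{1,(s_j/R-1)_+\big\}.
\]
These functions are constant near $P_j$ and near infinity, and $\psi_j=1$ wherever $\phi_j\ne1$.
By \eqref{scales}, the measure $e_j$ with density $|\grad\phi_j|^2+|\grad\psi_j|^2$ has mass at most $CK^3/R$.
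Fix $R$ so that this is at most $\delta$.

\emph{Step 2: discarding the necks.}
Let $Z$ be a component of $\{s_j>R\}$, and let $0\le r_1\le r_2\le\infty$ be the infimum and supremum of $d_j$ on $Z$.
Since $Z$ is connected, each distance between points of $P_j$ is at most $e^{-R}r_1$ or at least $e^Rr_2$.
Thus $P_j$ splits into clusters of diameter at most $e^{-R}r_1$, which are separated by at least $e^Rr_2$.
The points of $P_j$ nearest to points of $Z$ all belong to one cluster, again by connectedness.
If $p$ is in this cluster, then
\[
	Z\subset\big\{r_1/2<|z-p|_\infty<2r_2\big\}.
\]
The set on the right misses $P_j$ and is a union of four open rectangles.
Therefore $m_j(Z)\le4\delta$.

The functions $1_Z(1-\phi_j)\alpha_j$, $1_Z\psi_j\beta_j$, and $1_Z\psi_j\gamma_j$ extend to Lipschitz functions on $X_j$.
Their Dirichlet integrals are at most $C(m_j(Z)+e_j(Z))$.
Apply \eqref{iso} and sum over the components to obtain
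\begin{equation}
\label{necks}
	\bigg|\int_{X_j}(1-\phi_j)\omega_j\bigg|\le C\sum_Z\big(m_j(Z)+e_j(Z)\big)^{3/2}\le C\sqrt\delta.
\end{equation}

\emph{Step 3: passing to the limit in the charts.}
Take a Whitney decomposition of $\C\setminus P_j$ into squares $W$, and let $cW$ denote the concentric square dilated by $c$.
The squares $2W$ miss $P_j$ and have bounded overlap, and on each of them $d_j$ is comparable to the side length.
Keep the squares for which $2W$ meets the support of $\phi_j$.
By \eqref{scales}, with $R$ increased by a constant, their number is bounded independently of $j$.
We may assume that it is constant.

The covering $\pi_j$ is unbranched over each $2W$.
Identify each of its sheets with $2Q$ by $\pi_j$ followed by a translation and a dilation.
This gives a fixed number of conformal charts, and the copies of $Q$ are disjoint in $X_j$.
Pass to a subsequence so that the following hold in each chart.
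First $G_j$ converges weakly in $H^1(2Q)$ and almost everywhere to a map $G$.
Second the area of the chart converges to a number $a\le\delta$.
Third the part of $2Q$ lying in the interior of $\Sigma_j$ converges to a convex open set $D$, which may be empty.
By this we mean that the indicators converge almost everywhere and that each compact subset of $D$ eventually lies in the interior of $\Sigma_j$.
This is possible because the part in question is the intersection of $2Q$ with a disc.
By bounded overlap, the sum of the numbers $a$ is at most $C$.

Let $0<\kappa<1/4$.
A Whitney partition of unity splits $\phi_j$ into functions $0\le\zeta_j\le1$ supported in the squares $(1+\kappa)W$.
They are uniformly Lipschitz in the charts, so we may assume that $\zeta_j\to\zeta$ uniformly in each chart.
Fix a chart and a term \eqref{terms}.
Write $\alpha_j=\alpha+\alpha_j'$, where $\alpha$ is the limit, and do the same for $\beta_j$ and $\gamma_j$.
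The primed functions are uniformly bounded, and they tend to zero weakly in $H^1$ and almost everywhere.

Expand $\int\zeta\alpha_j\,d\beta_j\wedge d\gamma_j$ into eight terms.
Each term which contains a primed factor and also $d\beta$ or $d\gamma$ tends to zero, by weak convergence or by dominated convergence and the Cauchy-Schwarz inequality.
The latter argument also gives
\[
	\int\zeta\alpha\,d\beta_j'\wedge d\gamma_j'=-\int\beta_j'\,d(\zeta\alpha)\wedge d\gamma_j'\to0.
\]
For the term with three primes, take a cutoff function $0\le\xi\le1$ in $2Q$ which equals one on $\frac32Q$, and apply \eqref{iso} to $\zeta\alpha_j'$, $\xi\beta_j'$, and $\xi\gamma_j'$.
The primed functions tend to zero in $L^2$, so these three functions have Dirichlet integrals at most $Ca+o(1)$, with $C$ independent of $\kappa$.
Hence
\[
	\limsup_{j\to\infty}\bigg|\int_{2Q}\zeta_j\omega_j-\int_D\zeta\,G^*\omega\bigg|\le Ca^{3/2}\le Ca\sqrt\delta.
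\]
Sum over the charts, add \eqref{necks}, and let $\kappa\to0$.
Since $|G^*\omega|\le JG$, and $G^*\omega$ vanishes off $G^{-1}(O)$, we find
\[
	T(\omega)\le\sum_{\text{charts}}\int_{Q\cap D\cap G^{-1}(O)}JG+C\sqrt\delta.
\]
The lemma follows if $\delta$ is small and the sets $U^i$ are large enough convex open sets with closure in the non-empty sets $Q\cap D$.
\end{proof}

\begin{Lemma}
\label{semicontinuity}
Let $\Sigma_j$ be surfaces in $\cS$ with bounded area which converge as currents to $T$, and let $t_j\to\infty$.
Then \eqref{lsc} holds for every open set $O\subset\R^3$.
If the total absolute Gauss curvature is also bounded, then
\begin{equation}
\label{lscweyl}
	\|T\|(\R^3)\le4\pi\liminf_{j\to\infty}\frac{N(\Sigma_j,t_j)}{t_j}.
\end{equation}
\end{Lemma}

\begin{proof}
For both claims it suffices to estimate $\|T\|(O)$ for bounded $O$.
Pass to a subsequence which realizes the lower limit, and apply Lemma~\ref{charts}.
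In each of the disjoint charts, write the metric as $\rho_j|dz|^2$.
Then $|DG_j|^2\le\rho_j$ and $G_j^{-1}(O)=F_j^{-1}(O)$.
Apply Lemma~\ref{weak} in each chart, add the counts, and let $\eta\to0$.
This proves \eqref{lsc}.

Now assume the curvature bound, and fix a chart $U$ with limit map $G$.
Then $\Delta\log\rho_j$ is bounded in $L^1(U)$.
So $\log\rho_j$ is the sum of a Newtonian potential, which is precompact in $L^1(U)$, and a harmonic function.
The positive parts of the harmonic functions are bounded in $L^1(U)$, because the areas are bounded.
By Harnack's principle, a subsequence of them converges locally uniformly to a harmonic function or to $-\infty$.
We may therefore assume that $\rho_j$ converges almost everywhere to an integrable function $\rho\ge0$.
Egorov's theorem and weak lower semicontinuity give $JG\le|DG|^2\le\rho$.

Fix $n$ and $0<\epsilon<1$, and let $V=\min\{\rho,n\}$.
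The functions $W_j=1_U(V-\rho_j)_+$ are uniformly bounded and tend to zero almost everywhere.
Since $V\le\rho_j+W_j$,
\[
	N\big(U,(1-\epsilon)t_jV\big)\le N(U,t_j\rho_j)+N^*(Q,t_jW_j/\epsilon).
\]
The last term is $o(t_j)$ by \eqref{solomyak}.
Apply Weyl's law for the fixed bounded weight $V$, and then let $\epsilon\to0$ and $n\to\infty$.
This gives
\[
	\int_UJG\le\int_U\rho\le4\pi\liminf_{j\to\infty}\frac{N(U,t_j\rho_j)}{t_j}.
\]
Summing over the charts proves \eqref{lscweyl}.
\end{proof}

We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{value}]
Lemma~\ref{wrinkle}, applied to an area minimizer in $\cS$, gives the lower bounds.
For the upper bounds, take surfaces $\Sigma_j$ in $\cS$ along any sequence of indices $j\to\infty$.
Let $t_j=\mu_j(\Sigma_j)$, or else assume that $\Area(\Sigma_j)\le M$ and let $t_j=\lambda_j(\Sigma_j)$.
We may assume that $t_j/j$ is bounded away from zero.
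Then the areas are bounded in the Neumann case as well, by Lemma~\ref{korevaar}.

By the compactness theorem~\cite{FF}, a subsequence converges to an integer rectifiable current $T$ with finite mass and boundary $\Gamma$.
In both cases $N(\Sigma_j,t_j)\le j$.
Therefore, along this subsequence, \eqref{lsc} gives
\begin{equation}
\label{chain}
	A\le\|T\|(\R^3)\le c_*\liminf_{j\to\infty}\frac{j}{t_j}.
\end{equation}
Since the surfaces and the indices were arbitrary, the upper bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plateau}]
Keep the notation of the previous proof.
By Theorem~\ref{value}, we now have $j/t_j\to A/c_*$.
Hence \eqref{chain} shows that every subsequential limit $T$ is an area minimizer.

To prove \eqref{concentrate}, let $O$ and $O'$ be the sets of points whose distance from $\spt T$ is less than $\epsilon/3$ and greater than $\epsilon/3$, respectively.
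Then
\[
	N\big(F_j^{-1}(O),t_j\big)+N\big(F_j^{-1}(O'),t_j\big)\le j.
\]
Since $\|T\|(O)=A$, the first term is at least $j-o(j)$ by \eqref{lsc}.
So the second term is $o(j)$.
Suppose the area in \eqref{concentrate} exceeds some $a>0$ for infinitely many $j$.
Let $\chi:\R^3\to[0,1]$ be a Lipschitz function which vanishes within distance $2\epsilon/3$ of $\spt T$ and equals one beyond distance $\epsilon$.
It vanishes near $\Gamma$, because $\Gamma\subset\spt T$.
Apply Lemma~\ref{korevaar} to $\chi\circ F_j$, with $n=\lfloor at_j/(2C)\rfloor$.
The Rayleigh quotients are at most $t_j/2+O(1)$, so $N(F_j^{-1}(O'),t_j)\ge n$ for infinitely many $j$.
This is a contradiction, because $n$ is comparable to $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disc}]
Recall that $A_0$ is the least area of an $H^1$ map of the unit disc whose trace is a continuous, weakly monotone parametrization of $\Gamma$, see~\cite[Chapter 4]{DHS}.
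Since $\Gamma$ is analytic, a conformal minimizer is an immersion up to the boundary, by theorems of Osserman~\cite{O}, Gulliver~\cite{G}, and Gulliver and Lesley~\cite{GL}.
So Lemma~\ref{wrinkle} gives the lower bounds.

Take $\Sigma_j$ and $t_j$ as in the proof of Theorem~\ref{value}, and let $F_j$ be the normalized conformal parametrizations.
Their Dirichlet integrals are bounded, and their boundary values are equicontinuous by the Courant-Lebesgue lemma.
Hence a subsequence converges weakly in $H^1$ to a map $F$ in the class just described.
By Lemma~\ref{weak}, with $O=\R^3$,
\[
	A_0\le\int JF\le c_*\liminf_{j\to\infty}\frac{j}{t_j}.
\]
This gives the upper bounds.
For an asymptotically maximal sequence the right side equals $A_0$, so $F$ has area $A_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curvature}]
Let $t_j=\lambda_j(\Sigma_j)$, and consider any subsequence along which $t_j/j$ is bounded away from zero.
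Using \eqref{lscweyl} in place of \eqref{lsc}, we obtain \eqref{chain} with $4\pi$ in place of $c_*$.
Both assertions follow.
\end{proof}

\end{document}
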